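# Exact almost commuting models for quantum correlations, with sharp rates

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ozawa proved that commuting-operator correlations are the limits of correlations of finite-dimensional almost commuting measurements. Coudron and Vidick gave a quantitative version: level $N$ of the NPA hierarchy can be rounded to $m$-outcome POVMs with commutators $O(m^2/\sqrt N)$. We obtain projective measurements with commutators $O(1/N)$, with an absolute constant, at every matrix level and for every commutation graph. In particular, every commuting-operator correlation has an exact $\varepsilon$-commuting projective model of dimension $s^{O(1/\varepsilon)}$, where $s$ is the number of measurement operators. Both bounds are optimal as statements uniform in the scenario. For two parties the weaker sequential NPA hierarchy suffices, its optimal rounding rate is $\Theta(1/N)$, and there is a converse rounding. We also prove a dimension lower bound $\exp(c/\sqrt\varepsilon)$ for every synchronous counterexample to Tsirelson's problem.

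## 1. Introduction

### Previous results

Consider two parties, each with $d$ measurements having $m\ge2$ outcomes. Let $\mathcal Q_c^n$ be the set of arrays $[V^*A^x_aB^y_bV]$, where $V:\mathbb C^n\to\mathcal H$ is an isometry and the POVMs $A^x$ commute with the POVMs $B^y$. Let $\mathcal Q_s^n$ be the closure of the subset with $\dim\mathcal H<\infty$.

Put $P\bullet Q=(PQP+QPQ)/2$. Let $\mathcal P^n_\varepsilon$ be the closure of the set of arrays $[V^*(P^x_a\bullet Q^y_b)V]$, where $P^x,Q^y$ are finite-dimensional projective measurements (PVMs) with $\|[P^x_a,Q^y_b]\|\le\varepsilon$. The main theorem of Ozawa [Oz] states that
$$\mathcal Q_c^n=\bigcap_{\varepsilon>0}\mathcal P^n_\varepsilon ,\tag{1}$$
and that the same holds for POVMs. The inclusion $\supset$ is an ultraproduct argument. The inclusion $\subset$ uses quasidiagonality. It produces approximate models and gives no bound on their dimension.

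The best quantitative version I know is due to Coudron and Vidick [CV, Theorem 2]. They round a scalar solution at level $N$ of the NPA hierarchy [NPA] to finite-dimensional POVMs with the same game value and commutators $O(m^2/\sqrt N)$. They also state a conversion to PVMs, at the cost of a further factor $m^2$. For POVMs with commutators $\varepsilon$, their construction has dimension $(dm)^{O(m^4/\varepsilon^2)}$. The rate $N^{-1/2}$ is also the one quoted in the recent paper [K+].

It is now known that $\mathcal Q_s^1\ne\mathcal Q_c^1$ in some scenarios [JNVWY], and that $C^*(\mathbb F_2\times\mathbb F_2)$ fails the local lifting property [Ro, Io]. Xu, Renou and Klep [XRK] approximate almost commuting strategies of dimension $D$ by tensor product strategies, with errors of the form $\mathrm{poly}(D)\,\varepsilon$. Estimates of that form give lower bounds on $D$ that are polynomial in $1/\varepsilon$.

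### Definitions

A *scenario* is a finite set $\mathcal X$ of measurements with outcomes in $\mathbb Z_m$, together with a loopless graph $\sim$ on $\mathcal X$. Put $s=m|\mathcal X|$. Ozawa's *bipartite scenario* is the graph $K_{d,d}$, with $s=2dm$.

Let $\mathcal A$ be the universal unital $*$-algebra generated by PVMs $(e^x_a)_a$, $x\in\mathcal X$, such that $[e^x_a,e^y_b]=0$ whenever $x\sim y$. It is the group algebra of a graph product of copies of $\mathbb Z_m$. Let $\mathcal A_k$ be the span of the products of at most $k$ generators. The generators span a space containing $1$, so $\dim\mathcal A_k\le s^k$.

A linear map $\varphi:\mathcal A_{2N}\to M_n$ is *positive at level $N$* if $[\varphi(p_i^*p_j)]_{i,j}\ge0$ for every finite family $p_i\in\mathcal A_N$. It is a *level-$N$ point* if also $\varphi(1)=1$. For $n=1$ these are the feasible points of the NPA hierarchy.

An *$\varepsilon$-model* consists of a finite-dimensional Hilbert space $\mathcal H$, an isometry $V:\mathbb C^n\to\mathcal H$, and PVMs $P^x$ such that
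$$\|[P^x_S,P^y_T]\|\le\varepsilon\qquad(x\sim y,\ \ S,T\subset\mathbb Z_m),\qquad\text{where }P^x_S=\sum_{a\in S}P^x_a .$$
We require this for all sets of outcomes, which is stronger than the condition in [Oz, CV]. In the bipartite scenario we write $f^y_b$ and $Q^y_b$ for Bob's generators and projections.

### New results

**Theorem A (exact models).** *In any scenario, let $\ell\ge1$ and $N\ge\ell+2$, and let $\varphi:\mathcal A_{2N}\to M_n$ be a level-$N$ point. There is an $\varepsilon$-model with*
$$\varepsilon=\frac{20}{N-\ell-1},\qquad \dim\mathcal H\le n\,s^{2N},$$
*which reproduces all moments of degree $j\le2\ell$ exactly:*
$$V^*P^{x_1}_{a_1}\cdots P^{x_j}_{a_j}V=\varphi(e^{x_1}_{a_1}\cdots e^{x_j}_{a_j}).$$

Every $X\in\mathcal Q^n_c$ comes from a unital completely positive map on the enveloping $C^*$-algebra of $\mathcal A$ [Oz, §2]. It therefore comes from a level-$N$ point for every $N$. Taking $\ell=2$ and $N=\lceil20/\varepsilon\rceil+3$ strengthens (1) as follows.

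**Corollary.** *For every $X\in\mathcal Q_c^n$ and $\varepsilon>0$ there is an $\varepsilon$-model of dimension at most $n(2dm)^{40/\varepsilon+8}$ with*
$$X^{xy}_{ab}=V^*P^x_aQ^y_bV=V^*P^x_aQ^y_bP^x_aV=V^*Q^y_bP^x_aQ^y_bV .$$
*In particular, (1) remains true if the closure is omitted from the definition of $\mathcal P^n_\varepsilon$.*

For two parties we can start from a weaker relaxation. Let $\mathcal B=\mathbb C[\mathbb Z_m^{*d}]$ be Bob's algebra, with filtration $\mathcal B_k$ as above. Let $\mathcal S^n_N$ be the set of arrays $[\sigma^x_a(f^y_b)]$, where the maps $\sigma^x_a:\mathcal B_{2N}\to M_n$ are positive at level $N$ and $\sum_a\sigma^x_a$ is a unital map independent of $x$. This is the projective, matrix-valued form of the *sequential*, or *one-sided*, NPA hierarchy [K+, CFNZ].

Let $\mathcal M^n_\varepsilon$ be the set of arrays $[V^*P^x_aQ^y_bV]$ given by $\varepsilon$-models, with no closure taken. The distance between two arrays is the largest operator norm of a difference of corresponding entries.

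**Theorem B (the sharp bipartite rate).** *Let $N\ge2$.*

1. *For all $d,m,n$, we have $\mathcal S^n_N\subset\mathcal M^n_\varepsilon$ with $\varepsilon=\dfrac{\pi}{2(N-1)}$.*
2. *Conversely, for every $\varepsilon>0$, each point of $\mathcal M^n_\varepsilon$ is within $102\,dN\varepsilon$ of a point of $\mathcal S^n_N$.*
3. *For $d=m=2$ and $n=2N$, the inclusion $\mathcal S^n_N\subset\mathcal M^n_\varepsilon$ fails whenever $\varepsilon<\dfrac1{16N}$.*
4. *Fix $d\ge3$ and $m\ge2$. Suppose that, for all $n$ and $N$, each point of $\mathcal S^n_N$ is within $\delta_N$ of a point of $\mathcal M^n_{\varepsilon_N}$. Then $\sum_j(\delta_{2^j}+2^j\varepsilon_{2^j})=\infty$.*

Parts 1 and 3 determine the exact rounding rate up to an absolute constant. By part 4, its exponent cannot be improved even if errors of size $1/\log^2N$ are allowed in the correlation.

A correlation $p\in\mathcal Q^1_c$ is *synchronous* if $p^{xx}_{ab}=0$ for $a\ne b$. Synchronous points of $\mathcal Q_c^1\setminus\mathcal Q_s^1$ exist for some $d,m$. Indeed, their nonexistence is equivalent to Connes's embedding conjecture [DP, KPS], which is false [JNVWY].

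**Theorem C (bipartite dimension bounds).** *Let $p\in\mathcal Q^1_c\setminus\mathcal Q_s^1$ be synchronous. Let $D_p(\varepsilon)$ be the least dimension of an $\varepsilon$-model whose array $[V^*P^x_aQ^y_bV]$ is within $\varepsilon$ of $p$. There are $c,C>0$ such that, for all small $\varepsilon$,*
$$\exp(c/\sqrt\varepsilon)\le D_p(\varepsilon)\le\exp(C/\varepsilon).$$

Since $\|P\bullet Q-PQ\|\le\|[P,Q]\|$, the lower bound also applies to exact models for Ozawa's product $\bullet$.

**Theorem D (optimality of Theorem A).** *The following hold with $n=1$.*

1. *There is $c>0$ such that, for every $N\ge2$, some scenario has a level-$N$ point whose moments of degree at most $3$ are reproduced by no $\varepsilon$-model with $\varepsilon<c/N$.*
2. *For every $0<\varepsilon\le1/40$ there are scenarios with arbitrarily large $s$, and states on $\mathcal A$, such that every $\varepsilon$-model reproducing the moments of degree at most $3$ has dimension at least $s^{1/(320\varepsilon)}$.*

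**What remains open.** The examples in Theorem D have a growing number of parties. For exactly two parties, I do not close the gap in Theorem C. For two parties, optimality of the rate $1/N$ is proved for the sequential hierarchy, not for the standard one.

**Sources of ideas.** Running a homotopy slowly along a filtration is Voiculescu's idea [Vo], and it underlies [Oz]. Smooth truncation of NPA solutions appears in [CV]. Here we truncate the Hamiltonian that couples a measurement to a pointer, instead of the measurement itself. This keeps the measurements projective and makes the estimates independent of $m$. The entropy argument for Theorem C is in the spirit of [KV]. Theorem D uses ideas from [CRSV] and [Na].

## 2. Preliminaries

Inner products are linear in the second variable. For self-adjoint $H$ and real $t$, Duhamel's formula gives
$$\|[e^{itH},Y]\|\le|t|\,\|[H,Y]\|.\tag{2}$$

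The first lemma is the usual truncated GNS construction [NPA].

**Lemma 1.** *Let $\varphi$ be positive at level $N$. Let $K$ be the Hilbert space quotient of $\mathcal A_N\otimes\mathbb C^n$ for the form $\langle p\otimes v,q\otimes w\rangle=\langle v,\varphi(p^*q)w\rangle$. Let $K_j$ be the image of $\mathcal A_j\otimes\mathbb C^n$, with $K_j=K$ for $j\ge N$. There are PVMs $E^x$ on $K$ such that*
$$E^x_a[p\otimes v]=[e^x_ap\otimes v]\qquad(p\in\mathcal A_{N-1}).$$
*In particular $E^x_aK_j\subset K_{j+1}$, and $[E^x_a,E^y_b]$ vanishes on $K_{N-2}$ when $x\sim y$.*

*Proof.* Fix $x$. The images of the spaces $e^x_a\mathcal A_{N-1}\otimes\mathbb C^n$ are mutually orthogonal, because $e^x_ae^x_b=0$ for $a\ne b$. Let $E^x_a$ be the projections onto them, and add the projection onto the remaining orthogonal complement to $E^x_0$. The formula follows from $p=\sum_ae^x_ap$. ∎

**Lemma 2.** *Let $L$ be a self-adjoint matrix with integer spectrum and spectral projections $R_j$. Let $\Pi$ be a projection that maps the spectral subspace $\{L\le j\}$ into $\{L\le j+1\}$ for every $j$. If $g$ is real and $|g(j+1)-g(j)|\le1/M$ for all $j$, then $\|[g(L),\Pi]\|\le1/M$.*

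*Proof.* Since $\Pi$ is self-adjoint, $R_i\Pi R_j=0$ for $|i-j|\ge2$. Hence $[g(L),\Pi]=Y-Y^*$, where
$$Y=\sum_j\big(g(j+1)-g(j)\big)\,R_{j+1}(\Pi-\tfrac12)R_j .$$
The summands have orthogonal initial spaces and orthogonal ranges. Each has norm at most $1/(2M)$, so $\|Y\|\le1/(2M)$. ∎

## 3. Proof of Theorem A

**Construction.** Take $K$, $K_j$ and $E^x_a$ from Lemma 1. Attach a pointer $\mathbb C^m$ to each measurement, and put $\mathcal F=\bigotimes_{x\in\mathcal X}\mathbb C^m$. Let $\mathcal F_j$ be the span of the standard basis vectors $|\alpha\rangle$, $\alpha\in\mathbb Z_m^{\mathcal X}$, with at most $j$ nonzero coordinates. Put $\Omega=|0,\dots,0\rangle$.

On $K\otimes\mathcal F$, let $L$ be the operator with nonnegative integer spectrum determined by
$$\{L\le j\}=K_j\otimes\mathcal F_j .$$
Let $D^x_a$ be the projection $|a\rangle\langle a|$ on pointer $x$. All the $D^x_a$ commute with each other and with $L$.

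For $b\ne0$ put $\psi_b=(|0\rangle-|b\rangle)/\sqrt2$, and define
$$\Pi_x=\sum_{b\ne0}E^x_b\otimes|\psi_b\rangle\langle\psi_b|_x .$$
This is a projection, and it maps $\{L\le j\}$ into $\{L\le j+1\}$. If $x\sim y$, then $[\Pi_x,\Pi_y]$ vanishes on $K_{N-2}\otimes\mathcal F$.

Put $M=N-\ell-1$. Let $g$ equal $1$ on $(-\infty,\ell]$, equal $0$ on $[N-1,\infty)$, and be affine in between. Define
$$G=g(L)^{1/2},\qquad H_x=G\Pi_xG,\qquad W_x=e^{i\pi H_x},\qquad P^x_a=W_x^*D^x_aW_x .$$
Each $P^x$ is a PVM. The map $Vv=[1\otimes v]\otimes\Omega$ is an isometry.

**Dimension.** The subspace $\mathcal H=K\otimes\mathcal F_N$ contains the ranges of $G$ and $V$. It reduces every $H_x$ and every $D^x_a$, so we may restrict the model to it. We have $\dim K\le ns^N$ and
$$\dim\mathcal F_N\le\big(1+(m-1)|\mathcal X|\big)^N\le s^N.$$
Thus $\dim\mathcal H\le ns^{2N}$.

**Commutators.** Let $x\sim y$. Then
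$$[H_x,H_y]=G\Big([\Pi_x,\Pi_y]G^2+\Pi_x[G^2,\Pi_y]-\Pi_y[G^2,\Pi_x]\Big)G .$$
The first term is zero, since the range of $G$ lies in $K_{N-2}\otimes\mathcal F$. Lemma 2 therefore gives $\|[H_x,H_y]\|\le2/M$. Put $Z=W_xW_y$ and $Z'=W_yW_x$. Two applications of (2) give
$$\|Z-Z'\|\le2\pi^2/M .$$

The unitary $W_x$ commutes with $D^y_T$, and $W_y$ commutes with $D^x_S$. Hence
$$P^y_T=Z^*D^y_TZ,\qquad P^x_S=Z'^*D^x_SZ' .$$
The projection $R=Z^*D^x_SZ$ commutes with $P^y_T$. Since $\|D^x_S-\frac12\|=\frac12$, we have $\|P^x_S-R\|\le\|Z-Z'\|$. Consequently
$$\|[P^x_S,P^y_T]\|=\|[P^x_S-R,\;P^y_T-\tfrac12]\|\le 2\pi^2/M<20/M .$$

**Moments.** We claim that
$$P^x_a(\eta\otimes\Omega)=E^x_a\eta\otimes\Omega\qquad(\eta\in K_{\ell-1}).\tag{3}$$
Write $|c\rangle_x$ for the basis vector in which pointer $x$ reads $c$ and all other pointers read $0$. Let $\mathcal Y$ be the span of the vectors $E^x_b\eta\otimes|c\rangle_x$, for $b,c\in\mathbb Z_m$. This space is invariant under $\Pi_x$ and $D^x_a$. It lies in $\{L\le\ell\}$, where $G=1$. Therefore $H_x=\Pi_x$ on $\mathcal Y$, and $W_x=W_x^*=1-2\Pi_x$ on $\mathcal Y$.

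For every $b$, this reflection exchanges $E^x_b\eta\otimes\Omega$ and $E^x_b\eta\otimes|b\rangle_x$. Thus
$$D^x_aW_x(\eta\otimes\Omega)=E^x_a\eta\otimes|a\rangle_x ,$$
and applying $W_x^*$ proves (3).

By induction, for $j\le\ell$,
$$P^{x_1}_{a_1}\cdots P^{x_j}_{a_j}Vv=[e^{x_1}_{a_1}\cdots e^{x_j}_{a_j}\otimes v]\otimes\Omega .$$
Inner products of two such vectors give all moments of degree at most $2\ell$. ∎

## 4. Proof of Theorem B

### Part 1: rounding

Let $(\sigma^x_a)$ define a point of $\mathcal S^n_N$, and put $\sigma=\sum_a\sigma^x_a$. We apply Lemma 1 to Bob's algebra, which corresponds to a graph with no edges.

From $\sigma$ we obtain a space $K$, subspaces $K_j$, and PVMs $E^y$. From $\sigma^x_a$ we obtain a space $K^{x,a}$ with its own PVMs. Put $K^x=\bigoplus_aK^{x,a}$, and let $E^{y;x}$ be the direct sum PVMs on it. Since $\sigma=\sum_a\sigma^x_a$, the map
$$J_x:K\to K^x,\qquad J_x[p\otimes v]=\bigoplus_a[p\otimes v],$$
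is a well-defined isometry. It satisfies $E^{y;x}_bJ_x=J_xE^y_b$ on $K_{N-1}$.

Define
$$\mathcal H=K\oplus\bigoplus_xK^x,\qquad Q^y_b=E^y_b\oplus\bigoplus_xE^{y;x}_b,\qquad Vv=[1\otimes v]\in K .$$
For $a\ne0$ let $D^x_a$ be the projection onto $K^{x,a}$, and put $D^x_0=1-\sum_{a\ne0}D^x_a$. These projections commute with every $Q^y_b$.

Let $F$ be the operator on $K$ that equals $1$ on $K_0$ and $(N-j)/(N-1)$ on $K_j\ominus K_{j-1}$, for $1\le j\le N$. Extending operators by zero to $\mathcal H$, put
$$H_x=J_xF+FJ_x^*,\qquad W_x=e^{i\pi H_x/2},\qquad P^x_a=W_x^*D^x_aW_x .$$

The range of $F$ lies in $K_{N-1}$. The block of $[H_x,Q^y_T]$ from $K$ to $K^x$ is therefore
$$J_xFE^y_T-E^{y;x}_TJ_xF=J_x[F,E^y_T].$$
The only other nonzero block is the negative of its adjoint. Lemma 2 gives $\|[H_x,Q^y_T]\|\le1/(N-1)$. Writing $P^x_S-\frac12=W_x^*(D^x_S-\frac12)W_x$ and using (2), we get
$$\|[P^x_S,Q^y_T]\|\le\|[W_x,Q^y_T]\|\le\frac\pi{2(N-1)} .$$

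For $\eta\in K_1$ we have $H_x\eta=J_x\eta$ and $H_xJ_x\eta=\eta$, so $W_x\eta=iJ_x\eta$. Both $Vv$ and $Q^y_bVw=[f^y_b\otimes w]$ lie in $K_1$. Hence
$$\langle Vv,P^x_aQ^y_bVw\rangle=\big\langle J_x[1\otimes v],\,D^x_aJ_x[f^y_b\otimes w]\big\rangle=\langle v,\sigma^x_a(f^y_b)w\rangle .$$
This proves part 1. ∎

### Part 2: the converse

We use two classical results.

- **Bernstein's inequality** [Bo, Chapter 11]. If an entire function of exponential type at most $\theta$ is bounded by $C$ on $\mathbb R$, then its derivative is bounded by $\theta C$ on $\mathbb R$.
- **Wittstock's extension and decomposition theorems** [Pa, Chapter 8]. Let $\Delta$ be a self-adjoint completely bounded map from an operator system in a $C^*$-algebra into $M_n$. Then $\Delta$ has a self-adjoint extension $\tilde\Delta$ to the algebra, and there is a completely positive $\psi$ with $\|\psi\|\le\|\Delta\|_{cb}$ such that $\psi\pm\tilde\Delta$ are completely positive.

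All entries of our arrays are contractions, so we may assume $\varepsilon\le1/8$. Give $\mathcal B$ the norm of the full group algebra $C^*(\mathbb Z_m^{*d})$. Fix an $\varepsilon$-model, and let $\rho$ be the representation $f^y_b\mapsto Q^y_b$.

*Claim.* Let $U=2P^x_S-1$. The map $p\mapsto U\rho(p)U-\rho(p)$ on $\mathcal B_{2N}$ has completely bounded norm at most $\theta:=16\pi N\varepsilon$.

To prove this, put $\hat Q^y_b=UQ^y_bU$, so that $\|\hat Q^y_T-Q^y_T\|\le2\varepsilon$. Averaging over a uniformly random subset $T$ gives
$$Z_y:=\sum_b\hat Q^y_bQ^y_b=\mathbb E_T\,(2\hat Q^y_T-1)(2Q^y_T-1).$$
Hence $\|Z_y-1\|\le4\varepsilon$. Also $Z_yQ^y_b=\hat Q^y_bZ_y$. The unitary $O_y=Z_y|Z_y|^{-1}$ satisfies the same intertwining relation, and $\|O_y-1\|\le8\varepsilon$. So $O_y=e^{ih_y}$ with $h_y$ self-adjoint and $\|h_y\|\le4\pi\varepsilon$.

Since $\mathcal B$ is a free product, the formula
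$$\rho_z(f^y_b)=e^{izh_y}Q^y_be^{-izh_y}$$
defines an algebra homomorphism for each $z\in\mathbb C$. It is a $*$-representation for real $z$. For $p\in M_r(\mathcal B_{2N})$, the function $z\mapsto(\mathrm{id}\otimes\rho_z)(p)$ is entire of exponential type at most $2N\cdot8\pi\varepsilon=\theta$. It is bounded by $\|p\|$ on $\mathbb R$. We have $\rho_0=\rho$ and $\rho_1=U\rho(\cdot)U$, so Bernstein's inequality, applied to matrix coefficients, proves the claim.

Now define completely positive maps
$$\tau=V^*\rho(\cdot)V,\qquad \tau^x_a=V^*P^x_a\rho(\cdot)P^x_aV .$$
For every operator $Y$ we have $\sum_aP^x_aYP^x_a=\mathbb E_S(2P^x_S-1)Y(2P^x_S-1)$. By the claim, the restriction $\Delta_x$ of $\sum_a\tau^x_a-\tau$ to $\mathcal B_{2N}$ satisfies $\|\Delta_x\|_{cb}\le\theta$. It is self-adjoint, and $\Delta_x(1)=0$.

Choose $\tilde\Delta_x$ and $\psi_x$ by Wittstock's theorems. Put $\Psi=\sum_x\psi_x$ and $C=(1+\Psi(1))^{-1/2}$, and define
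$$\sigma^x_a=C\big(\tau^x_a+\delta_{a,0}(\Psi-\tilde\Delta_x)\big)C .$$
These maps are completely positive. On $\mathcal B_{2N}$ their sum over $a$ is $C(\tau+\Psi)C$, which is unital and independent of $x$. They therefore define a point of $\mathcal S^n_N$.

Finally, $\|\Psi-\tilde\Delta_x\|=\|\Psi(1)\|\le d\theta$ and $\|C-1\|\le d\theta/2$. Also $\|\tau^x_a(f^y_b)-V^*P^x_aQ^y_bV\|\le\varepsilon$. Hence
$$\|\sigma^x_a(f^y_b)-V^*P^x_aQ^y_bV\|\le2d\theta+\varepsilon\le102\,dN\varepsilon .$$
This proves part 2. ∎

### Part 3: a matching example

Label settings and outcomes by $\{0,1\}$, and put $n=2N$. Arrange the standard basis $v_0,\dots,v_{n-1}$ of $\mathbb C^n$ on a cycle. For $|z|=1$ define two self-adjoint unitaries:

- $b_0(z)$ exchanges $v_{2j}$ and $v_{2j+1}$ for $0\le j<N$.
- $b_1(z)$ exchanges $v_{2j-1}$ and $v_{2j}$ for $1\le j<N$, and sends $v_{n-1}\mapsto zv_0$ and $v_0\mapsto\bar zv_{n-1}$.

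Let $\lambda_z$ be the representation of $\mathcal B$ with $\lambda_z(f^y_0-f^y_1)=b_y(z)$. An alternating word in $b_0(z),b_1(z)$ moves each basis vector around the cycle without changing direction. This has two consequences.

(i) A word of length at most $n$ crosses the last edge at most once. Its matrix entries, as functions of $z$, lie in the span of $1,z,\bar z$.

(ii) An alternating word $w$ of length $2n$ is diagonal, with entries $z^2$ or $\bar z^2$.

Put $z_{xa}=i^x(-1)^a$ and $\sigma^x_a=\frac12\lambda_{z_{xa}}$. Summing over $a$ cancels the terms in $z$ and $\bar z$. By (i), $\sum_a\sigma^x_a$ is independent of $x$ on $\mathcal B_{2N}$. So we have a point of $\mathcal S^n_N$.

Suppose an $\varepsilon$-model realizes this point. Put $B_y=Q^y_0-Q^y_1$. Then
$$V^*P^x_aV=\tfrac12,\qquad V^*P^x_aB_yV=\tfrac12b_y(z_{xa}).$$
Fix $x,y$, and put $Y=\sum_aP^x_aVb_y(z_{xa})$. These identities give $Y^*Y=1$ and $Y^*B_yV=1$. As $B_yV$ is also an isometry, $B_yV=Y$. Multiplying by $P^x_a$ gives $P^x_aB_yV=P^x_aVb_y(z_{xa})$, and hence
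$$\|B_yP^x_aV-P^x_aVb_y(z_{xa})\|\le2\varepsilon .$$
Telescope this estimate along the word $w$, use (ii), and sum over $a$. The result is
$$\|w(B_0,B_1)V-(-1)^xV\|\le8n\varepsilon\qquad(x=0,1).$$
Therefore $2\le16n\varepsilon$, that is, $\varepsilon\ge1/(16N)$. ∎

### Part 4: rounding with errors

We use the following form of the failure of the local lifting property [Ro, Corollary B]; see also [Io].

> There is $\kappa>0$ such that, for every $\varepsilon>0$, there are unitary matrices $u_1,u_2,v_1,v_2$ with $\|[u_i,v_j]\|\le\varepsilon$ and the following property. There are no unitaries $\tilde u_i,\tilde v_j$ on a larger Hilbert space that satisfy $[\tilde u_i,\tilde v_j]=0$ and whose compressions are all within $\kappa$ of $u_i,v_j$.

Suppose the series in part 4 converges. By part 2, each point of $\mathcal S^n_{2^j}$ is within
$$r_j=\delta_{2^j}+102\,d\,2^{j+1}\varepsilon_{2^j}$$
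of a point of $\mathcal S^n_{2^{j+1}}$. Iterating produces a Cauchy sequence. By part 1 and the inequality $\|P\bullet Q-PQ\|\le\|[P,Q]\|$, its limit lies in every $\mathcal P^n_\varepsilon$. By (1), the limit lies in $\mathcal Q^n_c$.

Applying part 2 once more, every point of $\mathcal M^n_\varepsilon$ is within $102\,d\,2^j\varepsilon+\sum_{i\ge j}r_i$ of $\mathcal Q^n_c$, for every $j$. Thus
$$\sup_n\ \sup_{X\in\mathcal M^n_\varepsilon}\operatorname{dist}(X,\mathcal Q^n_c)\longrightarrow0\qquad(\varepsilon\to0).\tag{4}$$

Take $u_i,v_j$ as in the quoted statement, and put $u_0=v_0=1$. With $2\times2$ matrix units $t_{kl}$, define reflections
$$A_i=t_{12}\otimes1\otimes u_i+t_{21}\otimes1\otimes u_i^*,\qquad B_j=1\otimes t_{12}\otimes v_j+1\otimes t_{21}\otimes v_j^*$$
for $0\le i,j\le2$. Pad their spectral PVMs with zero projections and trivial measurements. This gives an $O(\varepsilon)$-model in which $V$ is the identity.

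Points of $\mathcal Q^n_c$ are realized by commuting PVMs, by Stinespring's theorem. So (4) provides an isometry $J$ and reflections $\tilde A_i,\tilde B_j$ with $[\tilde A_i,\tilde B_j]=0$, such that $J^*\tilde A_iJ=A_i+o(1)$ and $J^*\tilde B_jJ=B_j+o(1)$. Since
$$\|\tilde A_iJ-JA_i\|^2\le2\|J^*\tilde A_iJ-A_i\|,$$
we get $J^*\tilde A_i\tilde A_0J=A_iA_0+o(1)$, and similarly for $B$. The compressions of $A_iA_0$ and $B_jB_0$ by $t_{11}\otimes t_{11}\otimes1$ are $u_i$ and $v_j$. For small $\varepsilon$, the unitaries $\tilde u_i=\tilde A_i\tilde A_0$ and $\tilde v_j=\tilde B_j\tilde B_0$ contradict the quoted statement. ∎

## 5. Proof of Theorem C

The upper bound follows from the Corollary.

Suppose the lower bound fails. Then there is a sequence of $\varepsilon$-models within $\varepsilon$ of $p$, with dimensions $D$, along which $\varepsilon\to0$ and $\sqrt\varepsilon\log D\to0$. Put
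$$k=\left\lceil\big((1+\log D)/\sqrt\varepsilon\big)^{1/2}\right\rceil .$$
Then $k\sqrt\varepsilon\to0$ and $(\log D)/k\to0$. We will deduce that $p\in\mathcal Q^1_s$. Implied constants depend only on $d$ and $m$.

Let $\xi$ be the unit vector $V(1)$, and let $\omega=e^{2\pi i/m}$. For $1\le x\le d$ put
$$U_x=\sum_a\omega^aP^x_a,\qquad U_x'=\sum_a\omega^aQ^x_a ,$$
and put $U_0=U_0'=1$. Synchronicity gives $\|(P^x_a-Q^x_a)\xi\|^2=O(\varepsilon)$, so $\|(U_x-U'_x)\xi\|=O(\sqrt\varepsilon)$. Define density matrices by
$$\rho_0=|\xi\rangle\langle\xi|,\qquad \rho_{j+1}=\frac1{d+1}\sum_{x=0}^dU_x\rho_jU_x^* .$$

**The moments persist for $k$ steps.** Let $Y=P^x_aP^y_b$, a product of two of Alice's projections. Then $\langle\xi,Y\xi\rangle=p^{xy}_{ab}+O(\sqrt\varepsilon)$. For a word $w$ of length at most $k$ in the $U_z$, put $Y_w=w^*Yw$. The Leibniz rule gives $\|[Y_w,U'_z]\|=O(k\varepsilon)$. Hence
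$$\langle\xi,Y_{wU_z}\xi\rangle=\langle U'_z\xi,Y_wU'_z\xi\rangle+O(\sqrt\varepsilon)=\langle\xi,Y_w\xi\rangle+O(\sqrt\varepsilon+k\varepsilon).$$
Induct on the length of $w$, and then average over words. Uniformly in $j\le k$, we get
$$\operatorname{Tr}(\rho_jP^x_aP^y_b)=p^{xy}_{ab}+O(k\sqrt\varepsilon+k^2\varepsilon)=p^{xy}_{ab}+o(1).\tag{5}$$

**Some $\rho_j$ is almost invariant.** The von Neumann entropies $S(\rho_j)$ lie in $[0,\log D]$. So there is $j<k$ with
$$\frac{\log D}k\ \ge\ S(\rho_{j+1})-S(\rho_j)=\frac1{d+1}\sum_{x=0}^dS\big(U_x\rho_jU_x^*\,\big\|\,\rho_{j+1}\big).$$
Pinsker's inequality $S(\rho\|\rho')\ge\frac12\|\rho-\rho'\|_1^2$ shows that $\|U_x\rho_jU_x^*-\rho_{j+1}\|_1\to0$ for every $x$, including $x=0$. Thus $\|U_x\rho_jU_x^*-\rho_j\|_1\to0$.

Put $h=\rho_j^{1/2}$. The Powers–Størmer inequality $\|\rho^{1/2}-\rho'^{1/2}\|_2^2\le\|\rho-\rho'\|_1$ gives $\|[U_x,h]\|_2\to0$. Each $P^y_b$ is a fixed polynomial in $U_y$, so $\|[P^y_b,h]\|_2\to0$. By (5),
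$$\operatorname{Tr}(hP^x_ahP^y_b)\longrightarrow p^{xy}_{ab}.$$
The left side is the correlation of left and right multiplication by the PVMs $P^x$ and $P^y$ on the Hilbert–Schmidt space $M_D$, in the unit vector $h$. These measurements commute exactly, so this correlation lies in $\mathcal Q^1_s$. Since $\mathcal Q_s^1$ is closed, $p\in\mathcal Q_s^1$, a contradiction. ∎

## 6. Proof of Theorem D

### Part 1

We use the theorem of Grigoriev and Schoenebeck [Gr, Sc]. There is $c_0>0$ such that, for all large $r$, there is a system of equations $t_it_jt_k=\beta_{ijk}\in\{\pm1\}$, with $i<j<k$, in variables $t_1,\dots,t_r\in\{\pm1\}$, with the following two properties.

- No assignment satisfies more than $3/4$ of the equations.
- There is a scalar level-$\lfloor c_0r\rfloor$ point $\varphi$ with $\varphi(t_it_jt_k)=\beta_{ijk}$ for every equation.

Here the scenario is the complete graph on $r$ binary measurements, and $t_i=e^i_0-e^i_1$. Given $N$, choose such an $r=O(N)$ with $\lfloor c_0r\rfloor\ge N$.

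Suppose an $\varepsilon$-model with unit vector $\xi$ reproduces these moments. Put $X_i=P^i_0-P^i_1$, so that $\|[X_i,X_j]\|\le4\varepsilon$. Measure $X_1,\dots,X_r$ in this order. This produces a random assignment $t$. For a triple $I$,
$$\mathbb E\prod_{i\in I}t_i=\langle\xi,(\Lambda_1\circ\cdots\circ\Lambda_r)(1)\,\xi\rangle,\qquad
\Lambda_i(Y)=\begin{cases}\frac12(X_iY+YX_i),&i\in I,\\ \frac12(Y+X_iYX_i),&i\notin I.\end{cases}$$
Each $\Lambda_i$ is a contraction. If $Y$ is a product of at most three of the $X_j$, then $\Lambda_i(Y)$ is within $6\varepsilon$ of $X_iY$ when $i\in I$, and within $6\varepsilon$ of $Y$ when $i\notin I$. Telescoping gives
$$|\mathbb E\,t_it_jt_k-\beta_{ijk}|\le6r\varepsilon .$$
So each equation is violated with probability at most $3r\varepsilon$. Every assignment violates at least a quarter of the equations. Therefore $\varepsilon\ge1/(12r)\ge c/N$. ∎

### Part 2

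Put $k=\lfloor1/(40\varepsilon)\rfloor\ge1/(80\varepsilon)$, and take any $m\ge\max(16,2k)$. There are $k$ parties. Each holds $\mathbb C^m$ in the state $|0\rangle$ and has two measurements, in the standard basis and in the Fourier basis. Measurements of different parties are adjacent in the graph. Thus $s=2km\le m^2$.

The cyclic shift of $\mathbb C^m$ by $a$ is a linear combination of the Fourier projections, with coefficients of modulus one. In an $\varepsilon$-model, let $X_{i,a}$ be the unitary given by the same combination for party $i$. Let $R_{i,a}$ be the model's projections for the standard-basis measurement of party $i$. The moments of degree $3$ give $\langle\xi,X_{i,a}^*R_{i,a}X_{i,a}\xi\rangle=1$, so
$$R_{i,a}X_{i,a}\xi=X_{i,a}\xi .$$
The real and imaginary parts of $X_{i,a}$ are convex combinations of reflections $2P_S-1$ from the Fourier measurement. For $i\ne j$ it follows that
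$$\|[X_{i,a},X_{j,b}]\|\le16\varepsilon,\qquad\|[R_{i,a},X_{j,b}]\|\le4\varepsilon .$$

For $\alpha\in\mathbb Z_m^k$ put $\xi_\alpha=X_{k,\alpha_k}\cdots X_{1,\alpha_1}\xi$. Move $X_{i,\alpha_i}$ to the right end of the product, and then move $1-R_{i,\alpha_i}$ past the other factors. This gives
$$\|(1-R_{i,\alpha_i})\xi_\alpha\|\le20k\varepsilon\le\tfrac12 .$$
So any one coordinate $\alpha_i$ can be read from $\xi_\alpha$ with error probability at most $1/4$.

We finish with the random access code argument [Na]. Let $\alpha$ be uniform, and let the system $\mathcal H$ be in the state $\xi_\alpha$. Mutual information is superadditive over the independent variables $\alpha_i$. With Holevo's and Fano's inequalities, this gives
$$\log\dim\mathcal H\ge I(\alpha:\mathcal H)\ge\sum_{i=1}^kI(\alpha_i:\mathcal H)\ge k\big(\tfrac34\log m-\log2\big)\ge\tfrac k2\log m .$$
Thus $\dim\mathcal H\ge s^{k/4}\ge s^{1/(320\varepsilon)}$. ∎

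## 7. Two consequences

**Approximately commuting provers.** Coudron and Vidick define the class $\mathrm{MIP}^*_\delta$, in which soundness must hold against provers whose measurement operators have commutators at most $\delta$. They prove $\mathrm{MIP}^*_\delta\subset\mathrm{DTIME}(\exp(\exp(\mathrm{poly})/\delta^2))$. For two provers, one round, and a completeness–soundness gap of at least $2^{-\mathrm{poly}}$, Theorem A gives
$$\mathrm{MIP}^*_\delta\subset\mathrm{DTIME}\big(\exp(\mathrm{poly}/\delta)\big).$$
In particular $\mathrm{MIP}^*_\delta\subset\mathrm{EXP}$ for $\delta\ge1/\mathrm{poly}$, where the earlier bound was doubly exponential.

To see this, take $N=\lceil20/\delta\rceil+3$. The level-$N$ value of a game is at least its quantum value. By Theorem A, it is at most the value attainable by $\delta$-commuting provers. It therefore separates yes-instances from no-instances.

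This value is the optimum of a semidefinite program of size $\exp(\mathrm{poly}/\delta)$. In the basis of group elements, all feasible moments have modulus at most one, and the canonical trace has the identity as its moment matrix. The ellipsoid method therefore reaches the required accuracy in time polynomial in the size of the program.

**Comparing the two hierarchies.** Klep et al. [K+] ask whether the sequential hierarchy can converge much more slowly than the standard one. Theorem B limits how much slower it can be. For every bipartite game and every $k\ge1$ there is a constant $C$ such that
$$\omega^{\mathrm{seq}}_N\le\omega^{\mathrm{NPA}}_k+C/N\qquad(N\ge2).$$
Here $\omega_N^{\mathrm{seq}}$ is the supremum of the game value over $\mathcal S^1_N$, and $\omega_k^{\mathrm{NPA}}$ is its supremum over scalar level-$k$ points.

To prove this, let $\beta\in\mathcal A$ be the Bell operator of the game. By strict feasibility and semidefinite duality, $\omega_k^{\mathrm{NPA}}-\beta$ is a sum of Hermitian squares in $\mathcal A$. In the free product of Alice's and Bob's algebras, the same identity holds up to a fixed finite sum of terms $u[e^x_a,f^y_b]v$. So in every $\varepsilon$-model the real part of the value is at most $\omega^{\mathrm{NPA}}_k+O(\varepsilon)$. Part 1 of Theorem B now gives the inequality.

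In particular, if the standard hierarchy is exact at a finite level, then the sequential hierarchy converges at rate $O(1/N)$.
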